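\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}

\title[Cardinalities of tame quiver Grassmannians]{On the cardinalities of quiver Grassmannians over tame hereditary algebras}
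\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We give explicit formulas, in terms of Gaussian coefficients, for the cardinalities of all quiver Grassmannians over all tame hereditary algebras over a finite field. For indecomposable modules the number of summations is bounded in terms of the algebra alone. This extends Sz\'ant\'o's formulas from the Kronecker quiver to every Euclidean quiver and species, and to regular modules of any degree. The proof rests on a finite factorization of the generating series of the preprojective modules.

\bigskip
\begin{center}{\bf Introduction}\end{center}
\medskip

Let $k=\mathbb F_q$ and let $A$ be a connected tame hereditary $k$-algebra with $n$ simple modules. So $A$ is given by an acyclic quiver of type $\tilde A$, $\tilde D$, $\tilde E$, or more generally by a species of Euclidean type. Modules are finite dimensional, $\udim M\in\mathbb N^n$ lists the composition multiplicities of $M$, and
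$$\eu{\udim X}{\udim Y}=\dim_k\Hom(X,Y)-\dim_k\Ext^1(X,Y)$$
is the Euler form. We study the cardinalities of the Grassmannians
$$Gr_e(M)=\{U\leq M\mid \udim U=e\}.$$

For the Kronecker quiver, Caldero and Zelevinsky \cite{CZ} found the Euler characteristics of the complex Grassmannians of indecomposable modules. Sz\'ant\'o \cite{Sz} expressed $|Gr_e(M)|$ as a product of two Gaussian coefficients when $M$ is preprojective or preinjective indecomposable, or regular indecomposable at a point of degree one. He treated the other Kronecker modules by a recursion. Cerulli Irelli and Esposito \cite{CE} obtained the same products from cell decompositions.

For the other Euclidean quivers one has Hall polynomials (Hubery \cite{Hub}), cell decompositions for indecomposable modules (Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}), and explicit generating functions for the Euler characteristics in type $\tilde D$ (Lorscheid and Weist \cite{LW}). Rupel \cite{Rup} describes the counting polynomials of rigid modules over species with two vertices combinatorially, and the Ringel-Hall algebra gives general expressions for $|Gr_e(M)|$ (see \cite{CR,Fei}). These constructions are inductive, or use a number of summations which grows with the dimension. We know of no analogue of Sz\'ant\'o's formulas for the types $\tilde D$ and $\tilde E$.

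In this paper we obtain such formulas for every $A$. For $M$ indecomposable, Theorem 4.1 writes $|Gr_e(M)|$ as an explicit multiple sum of products of Gaussian coefficients, with signs and powers of $q$. \emph{The number of summation indices and of factors is bounded independently of $M$, $e$ and $q$.} Theorem 5.3 covers arbitrary modules.

Here is the simplest instance. Let $A=kQ$, let $\delta$ be the minimal positive radical vector, and let $o$ be a vertex with $\delta_o=1$, taken to be a sink in type $\tilde A$. Let $p$ be the dimension vector of the indecomposable projective at $o$. List as $\alpha_1,\dots,\alpha_L$ first the preprojective roots which vanish at $o$, in the order of the Auslander-Reiten quiver, and then the regular simple roots which vanish at $o$ (ordered as in Section 3). If $M$ has regular length $t$ and is indecomposable with regular socle of dimension $\delta$, then
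\begin{equation}\tag{$*$}
|Gr_e(M)|=\sum\gb abq\gb{t-b}{a-b}q\prod_{i=1}^Lq^{-c_i\eu{f_i}{\alpha_i}}\gb{\eu{\alpha_i}{t\delta-f_i}+\eu{f_i}{\alpha_i}}{c_i}q .
\end{equation}
Here $f_i=e-c_1\alpha_1-\dots-c_i\alpha_i$, and the sum runs over $0\le b\le a\le t$ and $c_1,\dots,c_L\geq0$ with $f_L=(a-b)p+b\delta$. For the Kronecker quiver $L=0$ and $(*)$ is Theorem 4.6 of \cite{Sz}.

We start from a known idea: by Reineke's integration map \cite{Rei}, submodules are counted by a twisted conjugation with a generating series of modules (see \cite{CR,Fei,Moz,Nag}). The relevant series is an infinite product of quantum dilogarithms over the preprojective roots. The new steps are to rewrite it, using a perpendicular category, as a finite product with a single rank two factor (Theorem 3.4), and to evaluate the conjugation by that factor in closed form (Propositions 2.3 and 3.3).

\section{\bf Facts on tame hereditary algebras and Ringel-Hall algebras}

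Denote by $\cP$, $\cR$, $\cI$ the classes of preprojective, regular and preinjective modules, by $\tau$ the Auslander-Reiten translation and by $\Phi$ the Coxeter transformation. The map $\Phi$ preserves the Euler form and fixes the radical vectors. An \emph{exceptional root} is the dimension vector $\beta$ of an indecomposable module without self-extensions. The endomorphism ring of this module is a field of degree $\eu\beta\beta$ over $k$, so $\eu\beta\beta$ divides $\eu\beta x$ and $\eu x\beta$ for all $x\in\mathbb Z^n$.

We collect some standard facts (see \cite{ARS,DR,Rin}).

\begin{lemma}
{\rm a)} The groups $\Hom(\cR,\cP)$, $\Hom(\cI,\cP)$, $\Hom(\cI,\cR)$, $\Ext^1(\cP,\cR)$, $\Ext^1(\cP,\cI)$ and $\Ext^1(\cR,\cI)$ vanish. If $\delta$ is a positive radical vector, an indecomposable $X$ is preprojective, regular or preinjective according as $\eu\delta{\udim X}$ is negative, zero or positive.

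{\rm b)} For projective $P,P'$ we have $\Ext^1(\tau^{-a}P,\tau^{-b}P')=0$ if $a\le b$ and $\Hom(\tau^{-a}P,\tau^{-b}P')=0$ if $a>b$. The indecomposable preprojectives can be numbered so that $\Hom(X_j,X_i)=0=\Ext^1(X_i,X_j)$ for $i<j$.

{\rm c)} $\cR$ is an exact abelian subcategory closed under extensions. Its indecomposables are the regular uniserial modules $S[t]$, with $S$ regular simple and regular composition factors $S,\tau^{-1}S,\dots,\tau^{1-t}S$ from the socle upwards. The $\tau$-orbits of regular simples are finite and infinite in number, and their sizes $\rho$ satisfy $\sum(\rho-1)=n-2$. For regular simples, $\Ext^1(S,S')\ne0$ if and only if $S'\cong\tau S$.

{\rm d)} If $n=2$, there are a vector $p$, a positive radical vector $\delta$ and integers $u\ge1$, $\ep\in\{1,2\}$ with
\begin{equation}\label{pair}
\eu pp=u,\qquad \eu p\delta=-\eu\delta p=\ep u,\qquad\eu\delta\delta=0,
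\end{equation}
such that the dimension vectors of $X_1,X_2,\dots$ are
\begin{equation}\label{list}
\begin{array}{ll}
p,\ p+\delta,\ p+2\delta,\ \dots&\text{if }\ep=1,\\
p,\ 2p+\delta,\ p+\delta,\ 2p+3\delta,\ p+2\delta,\ \dots&\text{if }\ep=2,
\end{array}
\end{equation}
the second list being possibly preceded by $2p-\delta$.
\end{lemma}

The two cases in d) are the bimodules of type $(2,2)$ and $(1,4)$.

The Ringel-Hall product is $[X][Y]=\sum_{[M]}F^M_{XY}[M]$, where $F^M_{XY}$ counts the $U\le M$ with $U\cong Y$ and $M/U\cong X$. We allow infinite sums of classes. Let $\mathbb T$ be the ring of formal series $\sum_{x\in\mathbb N^n}c_xy^x$, $c_x\in\mathbb Q$, with
$$y^xy^{x'}=q^{-\eu x{x'}}y^{x+x'}.$$
Riedtmann's formula gives $\sum_{[M]}F^M_{XY}/|\Aut M|=q^{-\eu{\udim X}{\udim Y}}/(|\Aut X||\Aut Y|)$. This is the following lemma of Reineke \cite{Rei}.

\begin{lemma}
The map $[X]\mapsto y^{\udim X}/|\Aut X|$ is a ring homomorphism to $\mathbb T$.
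\end{lemma}

For a class $\cC$ of modules let $E_\cC$ be the image of $\sum_{X\in\cC}[X]$. If $\Hom(Y,X)=0=\Ext^1(X,Y)$ then $[X][Y]=[X\oplus Y]$. Hence $E_\cP$ is the product, in the order of Lemma 1.1 b), of the series
$$E_\beta=\sum_{c\ge0}\frac{y^{c\beta}}{|GL_c(\mathbb F_{q^{\eu\beta\beta}})|}$$
over the preprojective roots $\beta$.

\begin{lemma}
If $\cC$ is closed under extensions, kernels and images, and $M\in\cC$, then
$$\sum_{[X],\,X\in\cC}|\Hom(X,M)|\frac{y^{\udim X}}{|\Aut X|}=\Big(\sum_{U\le M,\ U\in\cC}y^{\udim U}\Big)E_\cC .$$
\end{lemma}
\begin{proof}
A map $X\to M$ is given by its kernel $K\in\cC$ and an injection of $X/K\in\cC$ into $M$. So $\sum|\Hom(X,M)|[X]=(\sum i_U[U])(\sum[K])$, where all sums are over classes in $\cC$ and $i_U$ counts the injections $U\to M$. Now use Lemma 1.2: $i_U/|\Aut U|$ is the number of submodules isomorphic to $U$.
\end{proof}

\section{\bf Identities for Gaussian coefficients}

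In this section $v$ is an indeterminate. For $a\in\mathbb Z$ and $c\ge0$ put
$$\gb acv=\frac{(v^a-1)\cdots(v^{a-c+1}-1)}{(v^c-1)\cdots(v-1)}\in\mathbb Z[v,v^{-1}],$$
and let this be $0$ for $c<0$. Define $(z;v)_a$ for all $a\in\mathbb Z$ by $(z;v)_1=1-z$ and
\begin{equation}\label{poch}
(z;v)_{a+b}=(z;v)_a\,(v^az;v)_b .
\end{equation}
Write $(v)_c=(v;v)_c$, with $1/(v)_c=0$ for $c<0$.

\begin{lemma}
For $a\in\mathbb Z$ and $c\geq 0$ we have

{\rm a)} $\displaystyle(z;v)_a=\sum_{i\geq0}(-1)^iv^{\binom i2}\gb aivz^i$ and $\displaystyle\frac1{(z;v)_a}=\sum_{l\geq0}\gb{a+l-1}lvz^l$,

{\rm b)} $\displaystyle\sum_{c'+c''=c}\frac{v^{ac'}}{(v^{-1})_{c'}(v)_{c''}}=\gb{a+c}cv$.
\end{lemma}
\begin{proof}
Part a) is the $q$-binomial theorem. Since $(v^{-1})_{c'}=(-1)^{c'}v^{-\binom{c'+1}2}(v)_{c'}$, it shows that the sum in b) equals $(v^{a+1};v)_c/(v)_c$.
\end{proof}

Fix $\ep\in\{1,2\}$ and put $w=v^\ep$. \emph{The indices $j,j',j''$ in this section run over $\mathbb N$ if $\ep=2$, and take only the value $0$ if $\ep=1$.} Define
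$$B_r(z)=B_r(z;v)=\frac1{(z;w)_r}\sum_j\frac{(-1)^jv^{2j^2}z^j}{(v)_{r-2j}(v^4)_j},\qquad \bar B_r(z)=v^{-r^2}B_r(z;v^{-1}).$$
So $B_0=1$ and $B_{-1}=0$. Put $(\sigma_1,\sigma_2)=(1,0)$ if $\ep=1$ and $(\sigma_1,\sigma_2)=(1+v,1)$ if $\ep=2$.

\begin{lemma}
For $r\ge1$ we have
$$(1-w^r)(1-z)B_r(z)=\sigma_1v^{(\ep-1)(r-1)}B_{r-1}(wz)+\sigma_2B_{r-2}(w^2z).$$
\end{lemma}
\begin{proof}
This is immediate for $\ep=1$. For $\ep=2$ and $N_r(z)=(z;w)_rB_r(z)$ the claim reads
$$(1-v^{2r})N_r(z)=(1+v)v^{r-1}N_{r-1}(v^2z)+(1-v^2z)N_{r-2}(v^4z).$$
Put $c=r-2j$. For $c<0$ the coefficient of $z^j$ vanishes on both sides. For $c\ge0$ divide it by $(-1)^jv^{2j^2}/((v)_c(v^4)_j)$. What remains is the identity
$$1-v^{2c+4j}=(1+v)v^{c+4j-1}(1-v^c)+v^{4j}(1-v^c)(1-v^{c-1})+(1-v^{4j}).\qedhere$$
\end{proof}

Let $h,s\in\mathbb Z$, with $h+s$ even if $\ep=2$. For $r,d\ge0$ define, with sums over $i,j,l\ge0$,
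\begin{align*}
\kappa^+_{h,s}(r,d)=\sum_{i+j+l=d}&(-1)^{i+j}v^{2j^2}w^{\binom i2+ir}\gb{s+1}iw\gb{r+s+l}lw\\
&\times\gb{h-\ep(d+i)-2j}{r-2j}v\gb{\frac{h+s}2-d-i}j{v^4},\\
\kappa^-_{h,s}(r,d)=\sum_{i+j+l=d}&(-1)^{i+j}v^{hr+2j(j+s)}w^{\binom i2+(1-r)(i+l)}\gb{r+s-1}iw\gb{2r+s+l-2}lw\\
&\times\gb{\ep i-h}{r-2j}v\gb{i+j-r-\frac{h+s}2}j{v^4}.
\end{align*}
For $\ep=1$ the last factor is $1$, and these are single sums of products of three Gaussian coefficients.

\begin{proposition}
For $r\ge0$ we have
\begin{align*}
\sum_{a+b=r}v^{ha-ab}\,\bar B_a(w^{s+b}z)B_b(w^{-a}z)&=\sum_{d\ge0}\kappa^+_{h,s}(r,d)z^d,\\
\sum_{a+b=r}v^{hb-ab}\,B_b(w^{s+a}z)\bar B_a(w^{-b}z)&=\sum_{d\ge0}\kappa^-_{h,s}(r,d)z^d.
\end{align*}
\end{proposition}
\begin{proof}
We have $(z;w^{-1})_a=(w^{1-a}z;w)_a$. By \eqref{poch} and Lemma 2.1 a), the denominators containing $z$ contribute to the first sum
\begin{multline*}
\frac1{(w^{-a}z;w)_b(w^{s+b-a+1}z;w)_a}=\frac{(w^{r-2a}z;w)_{s+1}}{(w^{-a}z;w)_{r+s+1}}\\
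=\sum_{i,l}(-1)^iw^{\binom i2+ir-a(2i+l)}\gb{s+1}iw\gb{r+s+l}lwz^{i+l},
\end{multline*}
and to the second sum
\begin{multline*}
\frac1{(w^{1-r}z;w)_a(w^{s+a}z;w)_b}=\frac{(w^{1-r+a}z;w)_{r+s-1}}{(w^{1-r}z;w)_{2r+s-1}}\\
=\sum_{i,l}(-1)^iw^{\binom i2+(1-r)(i+l)+ai}\gb{r+s-1}iw\gb{2r+s+l-2}lwz^{i+l}.
\end{multline*}
Let $j'$ and $j''$ be the summation indices in $\bar B_a$ and $B_b$. Put $j=j'+j''$, $a=a'+2j'$ and $d=i+j+l$. We collect the powers of $v$ coming from the prefactors, from the numerators of $\bar B_a$ and $B_b$, and from the terms $w^{-a(2i+l)}$, respectively $w^{ai}$. In the first sum the exponent is
$$(h-r)a+2j''^2-2j'^2+2(s+b)j'-2aj''-\ep a(2i+l)=2j^2+Ha'+4Jj'$$
with $H=h-r-\ep(d+i)$ and $J=\frac{h+s}2-d-i-j$. In the second sum it is
$$hr-(h+r)a+2j''^2-2j'^2+2(s+a)j''-2bj'+\ep ai=hr+2j(j+s)+Ha'+4Jj'$$
with $H=\ep(i+j)-h-r$ and $J=i-r-\frac{h+s}2$. In both cases, for fixed $i,j,l$, the remaining summation is
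$$\sum_{a',j'}\frac{v^{Ha'+4Jj'}}{(v^{-1})_{a'}(v)_{r-2j-a'}(v^{-4})_{j'}(v^4)_{j-j'}}=\gb{H+r-2j}{r-2j}v\gb{J+j}j{v^4}$$
by Lemma 2.1 b). Inserting $H$ and $J$ gives $\kappa^+$ and $\kappa^-$.
\end{proof}

\section{\bf The factorization}

For $m\in\mathbb Z^n$ let $\varphi_m$ be the automorphism $y^x\mapsto q^{\eu xm}y^x$ of $\mathbb T$. For $E\in\mathbb T$ with constant term $1$ consider the linear operator
$$T_m(E):\ F\longmapsto\varphi_m(E)\,F\,E^{-1}.$$
Then $T_m(EE')=T_m(E)T_m(E')$. We view $T_m(E)$ as a matrix, whose entry $T_m(E)_{e,f}$ is the coefficient of $y^e$ in the image of $y^f$. It vanishes unless $f\le e$ componentwise, so products of such matrices involve only finite sums. Put
$$\Gamma_M=\sum_e|Gr_e(M)|y^e,\qquad Z_M=\sum_{U\le M,\ U\in\cR}y^{\udim U}.$$

\begin{lemma}
Let $m=\udim M$.

{\rm a)} If $M$ is regular, then $\Gamma_M=T_m(E_\cP)(Z_M)$.

{\rm b)} If $M=\tau^{1-\lambda}P$ with $P$ projective and $\lambda\ge1$, then $\Gamma_M=T_m(E_\cP)T_m(E_{\tau^{-\lambda}\cP})^{-1}(1)$.
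\end{lemma}
\begin{proof}
a) Apply Lemma 1.3 to the class $\cP\oplus\cR$, which is closed under submodules and extensions. The right side is $\Gamma_ME_\cP E_\cR$. Since $\Ext^1(\cP,M)=0$, the left side is $\varphi_m(E_\cP)$ times the corresponding sum over $\cR$. That sum is $Z_ME_\cR$, by Lemma 1.3 for $\cR$. Cancel $E_\cR$.

b) Let $\cC$ consist of the direct sums of modules $\tau^{-a}P'$ with $a<\lambda$ and $P'$ projective. By Lemma 1.1, $\cC$ is the class of modules receiving no nonzero map from an indecomposable outside $\cC$. So it is closed under submodules and extensions. Also $\Ext^1(\cC,M)=0$, so Lemma 1.3 gives $\varphi_m(E_\cC)=\Gamma_ME_\cC$. Finally $E_\cP=E_\cC E_{\tau^{-\lambda}\cP}$.
\end{proof}

Given $m$ and $f$, put
$$h(x)=\eu x{m-f}+\eu fx,$$
and let $\psi$ be the automorphism $y^x\mapsto q^{h(x)}y^x$. The commutation rule of $\mathbb T$ gives $\varphi_m(E)y^f=y^f\psi(E)$. Therefore
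\begin{equation}\label{entry}
T_m(E)_{f+x,f}=q^{-\eu fx}\cdot\big(\text{coefficient of $y^x$ in }\psi(E)E^{-1}\big).
\end{equation}

The next proposition is the usual conjugation by a quantum dilogarithm \cite{FG}. For the simple projective Kronecker module it gives the coefficients of the recursion in \cite[Theorem 3.2 a)]{Sz}.

\begin{proposition}
Let $\beta$ be an exceptional root, $v=q^{\eu\beta\beta}$ and $h=h(\beta)/\eu\beta\beta\in\mathbb Z$. For $c\ge0$ we have
$$T_m(E_\beta)_{f+c\beta,f}=q^{-c\eu f\beta}\gb hcv,\qquad T_m(E_\beta^{-1})_{f+c\beta,f}=q^{-c\eu f\beta}v^{ch}\gb{-h}cv,$$
and all other entries vanish.
\end{proposition}
\begin{proof}
We have $E_\beta=\sum_cv^{-c^2}y^{c\beta}/(v^{-1})_c$. Put $E'=\sum_cy^{c\beta}/(v)_c$. By Lemma 2.1 b) with $a=h-c$ and $a=-h-c$, the coefficients of $y^{c\beta}$ in $\psi(E_\beta)E'$ and $\psi(E')E_\beta$ are $\gb hcv$ and $v^{ch}\gb{-h}cv$. Taking $h=0$ shows $E'=E_\beta^{-1}$. Now use \eqref{entry}.
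\end{proof}

Suppose that $p,\delta$ satisfy \eqref{pair} and that all members of the list \eqref{list} are exceptional roots of $A$. Let $E_{p,\delta}$ be the ordered product of the $E_\beta$ over this list, starting with $p$.

\begin{proposition}
Let $v=q^u$, $h=h(p)/u$ and $s=h(\delta)/(\ep u)$. For $x=rp+d\delta$ with $r,d\ge0$ we have
$$T_m(E_{p,\delta}^{\pm1})_{f+x,f}=q^{-\eu fx}\kappa^\pm_{h,s}(r,d),$$
and all other entries vanish.
\end{proposition}
\begin{proof}
Since $p$ and $\ep p+\delta$ are exceptional roots, $h$ and $h(\ep p+\delta)/(\ep^2u)=(h+s)/\ep$ are integers. So $\kappa^\pm_{h,s}$ is defined.

For a series $U=\sum c_{r,d}\,y^{rp+d\delta}$ put $U_r(z)=\sum_dc_{r,d}z^d$. By \eqref{pair},
\begin{equation}\label{prod}
(UV)_r(z)=\sum_{a+b=r}v^{-ab}U_a(w^bz)V_b(w^{-a}z),\qquad\psi(U)_r(z)=v^{hr}U_r(w^sz).
\end{equation}
Write $E=E_{p,\delta}$. By \eqref{entry}, \eqref{prod} and Proposition 2.3 it is enough to prove
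$$(E^{-1})_r=B_r,\qquad E_r=\bar B_r.$$

These components depend only on $v$ and $\ep$, so we may compute them in one convenient algebra over $\mathbb F_v$. For $\ep=1$ take the Kronecker algebra. For $\ep=2$ take the algebra whose modules are the $\mathbb F_v$-linear maps $V_2\to V_1$, with $V_1$ a vector space over $\mathbb F_v$ and $V_2$ one over $\mathbb F_{v^4}$. In both cases $p$ is the dimension vector of the simple projective and $E=E_\cP$.

Let $R$ be an indecomposable of dimension $(1,1)$ if $\ep=1$, and a surjection $\mathbb F_{v^4}\to\mathbb F_v^2$ if $\ep=2$. Then $\udim R=\delta$, and the proper submodules of $R$ are the subspaces of its $\ep$-dimensional socle. So $R$ is regular simple and
$$Z_R=1+y^\delta,\qquad\Gamma_R=1+\sigma_1y^p+\sigma_2y^{2p}+y^\delta .$$
Lemma 3.1 a) gives
$$\varphi_\delta(E^{-1})\Gamma_R=(1+y^\delta)E^{-1},\qquad\Gamma_RE=\varphi_\delta(E)(1+y^\delta).$$
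The map $\varphi_\delta$ multiplies the $r$-th component by $w^r$. By \eqref{prod}, the first equation says for $C_r=(E^{-1})_r$ that
$$(w^r+z)C_r(z)+\sigma_1v^{(\ep-1)(r-1)}C_{r-1}(wz)+\sigma_2C_{r-2}(w^2z)=(1+w^rz)C_r(z).$$
This is the recursion of Lemma 2.2. As $C_0=1$, we get $C_r=B_r$. The second equation says that
$$(1+w^rz)E_r(z)+\sigma_1v^{1-r}E_{r-1}(z/w)+\sigma_2v^{4-2r}E_{r-2}(z/w^2)=(w^r+z)E_r(z).$$
Written for $v^{r^2}E_r$, this is the recursion of Lemma 2.2 with $v^{-1}$ in place of $v$. As $E_0=1$, we get $E_r=\bar B_r$.
\end{proof}

We now attach finitely many roots to $A$. In each $\tau$-orbit of regular simples of size $\rho>1$ choose a module $S$ and list $S,\tau S,\dots,\tau^{\rho-2}S$. Joining these lists gives modules $Y_1,\dots,Y_{n-2}$ with $\Ext^1(Y_i,Y_j)=0$ for $i\ge j$. Put $\gamma_i=\udim Y_i$ and
$$\cW=\{X\mid\Hom(X,Y_i)=0=\Ext^1(X,Y_i)\text{ for all }i\}.$$
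By Geigle and Lenzing \cite{GL}, the perpendicular category of an indecomposable module without self-extensions over a hereditary algebra is an exact abelian subcategory, closed under extensions, and is the module category of a hereditary algebra with one simple less. Applying this to $Y_1,\dots,Y_{n-2}$ in turn, $\cW$ is the module category of a hereditary algebra with two simples.

This algebra is tame, since $\cW$ contains all tubes of rank one and inherits the semidefinite Euler form of $A$. Let $p,\delta\in\mathbb N^n$ and $u,\ep$ be its data from Lemma 1.1 d). Then $\delta$ is a positive radical vector for $A$. So by Lemma 1.1 a) the preprojective objects of $\cW$ are the modules in $\cW\cap\cP$, and
$$E_{\cW\cap\cP}=E_{2p-\delta}^{\,\eta}\,E_{p,\delta},$$
where $\eta=1$ if the list for $\cW$ begins with $2p-\delta$ and $\eta=0$ otherwise.

Let $P$ be the simple projective object of $\cW$. Only finitely many indecomposable preprojectives $X$ satisfy $\Hom(P,X)=0$. Indeed, if $P=\tau^{-a}P'$ with $P'$ projective, then $\tau^aX$ vanishes at the vertex of $P'$, and deleting a vertex leaves an algebra of finite type. Let $\beta_1,\dots,\beta_N$ be the dimension vectors of these modules, in the order of Lemma 1.1 b).

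\begin{theorem}
We have
$$E_\cP=E_{\beta_1}\cdots E_{\beta_N}\;E_{\gamma_1}\cdots E_{\gamma_{n-2}}\;E_{2p-\delta}^{\,\eta}\,E_{p,\delta}\;E_{\gamma_{n-2}}^{-1}\cdots E_{\gamma_1}^{-1}.$$
For $\lambda\ge0$, the series $E_{\tau^{-\lambda}\cP}$ is given by the same product with $\Phi^{-\lambda}$ applied to all the vectors.
\end{theorem}
\begin{proof}
Let $\cY$ be the class of regular modules whose regular composition factors are among the $Y_i$. Since $\Ext^1(Y_i,Y_j)=0$ for $i\geq j$ and $\Hom(Y_i,Y_j)=0$ for $i\ne j$, every module in $\cY$ has exactly one filtration whose factors, from the top, are powers of $Y_1,\dots,Y_{n-2}$. Thus $E_\cY=E_{\gamma_1}\cdots E_{\gamma_{n-2}}$.

Put $\cC=\cP\oplus\cY$. A module lies in $\cC$ if and only if it receives no nonzero map from a preinjective module, nor from a regular indecomposable whose regular top is not one of the $Y_i$. So $\cC$ is closed under submodules and extensions. Let $\cF=\{X\in\cC\mid\Hom(P,X)=0\}$. As $\Hom(\cW,\cY)=0$, we have $\cY\subseteq\cF$, and
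$$E_\cC=E_\cP E_\cY,\qquad E_\cF=E_{\beta_1}\cdots E_{\beta_N}E_\cY .$$
We claim that every $X\in\cC$ has exactly one submodule $X'\in\cW\cap\cP$ with $X/X'\in\cF$. Since $\cC$ is closed under extensions, Lemma 1.2 then gives $E_\cC=E_\cF E_{\cW\cap\cP}$, which is the first assertion.

Let $G_i$ be the longest module $Y_i[t]$ in $\cY$, and $G=\bigoplus G_i$. The regular top of $G_i$ is not of the form $\tau Y_j$. So $\Ext^1(Y_j,G_i)\cong D\Hom(G_i,\tau Y_j)=0$, where $D$ is the $k$-dual, and hence $\Ext^1(\cC,G)=0$. For $X\in\cC$ let $X'$ be the intersection of the kernels of all maps $X\to G$. Then $X/X'$ embeds into a power of $G$, so it lies in $\cF$. In the exact sequence
$$\Hom(X/X',G)\to\Hom(X,G)\to\Hom(X',G)\to\Ext^1(X/X',G)$$
the first map is onto and the last term is zero. So $\Hom(X',G)=0$. Also $\Ext^1(X',G)=0$, because $X'\in\cC$. Each $G_i/Y_i$ is zero or one of the $G_j$, and it follows that $X'\in\cW$. In particular $X'$ has no summand in $\cY$, so $X'\in\cW\cap\cP$.

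Every nonzero preprojective object of $\cW$ contains $P$. So if $X\in\cF$, then $X'=0$ and $X$ embeds into a power of $G$. Hence $\Hom(\cW,\cF)=0$, which gives the uniqueness in the claim.

All series in the formula are supported on the dimension vectors of $\cP\oplus\cR$. On these, $\Phi^{-\lambda}$ is an injective additive map into $\mathbb N^n$ which preserves the Euler form. So the substitution $y^x\mapsto y^{\Phi^{-\lambda}x}$ respects products. It sends $E_\cP$ to $E_{\tau^{-\lambda}\cP}$, because $\tau^{-\lambda}$ is fully faithful on $\cP$.
\end{proof}

\section{\bf Formulas for the cardinalities $|Gr_e(M)|$ with $M$ indecomposable}

Write $T_\beta$ and $T_{p,\delta}$ for the matrices $T_m(E_\beta)$ and $T_m(E_{p,\delta})$. Their entries, and those of their inverses, are given by Propositions 3.2 and 3.3. Put
$$K=T_{\beta_1}\cdots T_{\beta_N}\;T_{\gamma_1}\cdots T_{\gamma_{n-2}}\;T_{2p-\delta}^{\,\eta}\,T_{p,\delta}\;T_{\gamma_{n-2}}^{-1}\cdots T_{\gamma_1}^{-1}.$$
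Let $K_\lambda$ be the same product with $\Phi^{-\lambda}$ applied to the $\beta_i$, the $\gamma_i$ and $p$, but not to $m$. Its inverse is the product of the inverse factors in the opposite order.

\begin{theorem}
Let $m=\udim M$ and $e\in\mathbb N^n$.

{\rm a)} If $M=S[t]$ is regular indecomposable, then, with $S[0]=0$,
$$|Gr_e(M)|=\sum_{j=0}^tK_{e,\,\udim S[j]}.$$

{\rm b)} If $M=\tau^{1-\lambda}P'$, with $\lambda\geq1$ and $P'$ any projective module, then
$$|Gr_e(M)|=(K\,K_\lambda^{-1})_{e,0}.$$

{\rm c)} If $M=\tau^{\lambda-1}I'$, with $\lambda\geq1$ and $I'$ any injective module, then $|Gr_e(M)|=|Gr_{m-e}(DM)|$ is given by {\rm b)} for the opposite algebra.

In each case $|Gr_e(M)|$ is a finite sum over at most $2(N+2n+1)$ indices, and each term is, up to sign and a power of $q$, a product of at most $2(N+2n+1)$ Gaussian coefficients. (In {\rm c)}, $N$ refers to the opposite algebra.)
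\end{theorem}
\begin{proof}
By Theorem 3.4, $K=T_m(E_\cP)$ and $K_\lambda=T_m(E_{\tau^{-\lambda}\cP})$. So a) and b) follow from Lemma 3.1, the regular submodules of $S[t]$ being the $S[j]$. For c) use the bijection $U\mapsto D(M/U)$.

Each of $K$ and $K_\lambda^{-1}$ has at most $N+2n-3$ factors from Proposition 3.2, each contributing one index and one Gaussian coefficient. It has one factor from Proposition 3.3, contributing at most four indices $r,i,j,l$ and four Gaussian coefficients.
\end{proof}

Now let $A=kQ$, and let $\delta$, $o$ and $p$ be as in the Introduction. The dimension vectors in a $\tau$-orbit of regular simples of size $\rho>1$ add up to $\delta$. So exactly one of them is nonzero at $o$, and we may take the others as the $\gamma_i$. Then the projective module $P(o)$ lies in $\cW$ and is projective there.

Modules without self-extensions which are indecomposable have endomorphism ring $k$, so $u=\ep=1$, $\eta=0$, and $\cW$ is equivalent to the category of Kronecker modules. Its radical vector is $\delta$, because $\eu p\delta=1$. The non-simple indecomposable projective of $\cW$ has dimension at least $\delta$, whereas $p\not\ge\delta$. Hence $P=P(o)$, and the $\beta_i$ are the preprojective roots vanishing at $o$. In particular $N$ is at most the number of positive roots of the Dynkin quiver $Q\setminus\{o\}$. Write $\alpha_1,\dots,\alpha_L$ for $\beta_1,\dots,\beta_N,\gamma_1,\dots,\gamma_{n-2}$.

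\begin{corollary}
Let $M$ be a $kQ$-module of dimension $t\delta$ whose indecomposable summands lie in tubes of rank one. Let $\nu_j$ be the number of its regular submodules of dimension $j\delta$, with $\nu_{-1}=0$. Then $(*)$ holds with $\gb abq\gb{t-b}{a-b}q$ replaced by
$$g(a,b)=\sum_{j=0}^b(\nu_j-\nu_{j-1})\,q^{j(a-b)}\gb{a-j}{b-j}q\gb{t-b-j}{a-b}q .$$
If $M=S[t]$ with $\udim S=\delta$, then $(*)$ holds as stated.
\end{corollary}
\begin{proof}
We have $\Gamma_M=K(Z_M)$ with $Z_M=\sum\nu_jy^{j\delta}$. For $f=j\delta$ we get $h(\gamma_i)=0$, so the factors $T_{\gamma_i}^{-1}$ fix $Z_M$. Moreover $h(p)=t-2j$ and $h(\delta)=0$. For $s=0$ only the terms $i=0,1$ of $\kappa^+$ survive. So the entry of $T_{p,\delta}$ at $((a-b)p+b\delta,\,j\delta)$ is $g_j-g_{j+1}$, where
$$g_j=q^{j(a-b)}\gb{a-j}{b-j}q\gb{t-b-j}{a-b}q.$$
Summing by parts, $T_{p,\delta}(Z_M)=\sum_{0\le b\le a}g(a,b)y^{(a-b)p+b\delta}$.

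The same computation for the Kronecker quiver shows that $g(a,b)$ counts the subobjects of dimension $(a,b)$ of the Kronecker module corresponding to $M\in\cW$. So it vanishes for $a>t$. It remains to apply $T_{\alpha_L},\dots,T_{\alpha_1}$ by Proposition 3.2. For $M=S[t]$ with $\udim S=\delta$ we have $\nu_0=\dots=\nu_t=1$, so only the term $j=0$ remains.
\end{proof}

\begin{remark}
Take the Kronecker quiver, so $K=T_{p,\delta}$. Let $M$ be the preprojective indecomposable of dimension $(t+1,t)$. The roots occurring in $K_\lambda$ are not $\leq m$, so for $0\le b\le a\le t+1$ and $b\le t$ Theorem 4.1 b) gives
$$|Gr_{(a,b)}(M)|=\kappa^+_{t+1,-1}(a-b,b)=\gb{a-1}bq\gb{t+1-b}{a-b}q .$$
This is \cite[Theorem 4.1]{Sz}. For a regular indecomposable at a point of degree $d>1$, the case left out in \cite[Remark 4.9]{Sz}, the cardinality is $g(a,b)$, with $\nu_j=1$ if $d\mid j$ and $\nu_j=0$ otherwise ($0\le j\le t$). Formulas of this shape are known for the closely related problem of counting subspaces by their position relative to a linear operator; see Prasad and Ram \cite{PR} and Ram \cite{Ram}.
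\end{remark}

\begin{remark}
Take the four subspace quiver, with simple roots $\theta_0$ at the central sink and $\theta_1,\dots,\theta_4$ at the sources, and $o=4$. Then $p=\theta_0+\theta_4$, $N=5$, $L=8$, and the $\alpha_i$ are
$$\theta_0;\qquad\theta_0+\theta_i\ \ (i\le3);\qquad2\theta_0+\theta_1+\theta_2+\theta_3;\qquad\theta_0+\theta_i+\theta_j\ \ (i<j\le3).$$
Already here a single product of Gaussian coefficients cannot suffice. For four planes in general position in $k^3$ and $e=(2;1,1,1,1)$, one chooses a plane $U$ and a line in each of the four intersections. This gives $q^2+5q+1$, whose roots are not roots of unity.
\end{remark}

\section{\bf A formula for the cardinalities $|Gr_e(M)|$ with $M$ arbitrary}

The first lemma is known (compare \cite{CEFR}). The second is the version for tubes of Birkhoff's formula for abelian groups \cite{Bir}. We include the short proofs.

\begin{lemma}
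If $\Ext^1(M_1,M_2)=0$ and $m_2=\udim M_2$, then
$$|Gr_e(M_1\oplus M_2)|=\sum_{e_1+e_2=e}q^{\eu{e_1}{m_2-e_2}}|Gr_{e_1}(M_1)|\,|Gr_{e_2}(M_2)|.$$
\end{lemma}
\begin{proof}
A submodule is given by its projection $U_1\le M_1$, its intersection $U_2$ with $M_2$, and an arbitrary map $U_1\to M_2/U_2$. As $A$ is hereditary, $\Ext^1(U_1,M_2/U_2)$ is a quotient of $\Ext^1(M_1,M_2)=0$. So there are $q^{\eu{e_1}{m_2-e_2}}$ such maps.
\end{proof}

For a regular simple $S$ put $d_S=\dim_k\End S$. For $X\in\cR$ let $X_{S,j}$ be the number of summands $S[t]$ of $X$ with $t\ge j$. Write $U\preceq X$ if $U_{S,j}\le X_{S,j}$ for all $S$ and $j$. The function $\hom(X,Y)=\dim_k\Hom(X,Y)$ is additive in both arguments, and
$$\hom(S[a],S'[b])=d_S\cdot|\{1\le j\le\min(a,b)\mid\tau^{j-a}S\cong S'\}|.$$

\begin{lemma}
Let $U,R\in\cR$. If $U\preceq R$, the number of submodules of $R$ isomorphic to $U$ is
$$b(U,R)=q^{\hom(U,R)-\hom(U,U)}\prod_S\prod_{j\ge1}\gb{R_{S,j}-U_{S,j+1}}{U_{S,j}-U_{S,j+1}}{q^{-d_S}} .$$
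Otherwise there are none.
\end{lemma}
\begin{proof}
The module $S[b]$ is injective among the regular modules of regular Loewy length at most $b$, since it has no proper essential extension there. So a nonzero map $S\to S[b]$ extends to $S[a]$ if and only if $a\le b$. Hence the maps $S\to R$ which extend to $S[a]$ form an $\End S$-subspace of $\Hom(S,R)$ of dimension $R_{S,a}$. These subspaces decrease as $a$ grows.

Restricting a uniformly random map $U\to R$ to the regular socle gives independent uniformly distributed vectors in these subspaces, one for each summand of $U$. The map is injective if and only if, for each $S$, these vectors are linearly independent. This is impossible unless $U\preceq R$. In that case, taking the summands by decreasing length, the proportion of injective maps is
$$\prod_S\prod_{j\geq1}\ \prod_{U_{S,j+1}\le i<U_{S,j}}\big(1-q^{d_S(i-R_{S,j})}\big).$$
Now divide the number of injections by its value for $R=U$, which is $|\Aut U|$.
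\end{proof}

Any module can be written as $M=M_1\oplus\dots\oplus M_c$, where first come summands $\tau^{1-\lambda}P_\lambda$ with $P_\lambda$ projective and $\lambda$ increasing, then the regular part $R$, and then summands $\tau^{\lambda-1}I_\lambda$ with $I_\lambda$ injective and $\lambda$ decreasing. Put $m_i=\udim M_i$.

\begin{theorem}
We have
$$|Gr_e(M)|=\sum_{e_1+\dots+e_c=e}q^{\sum_{i<j}\eu{e_i}{m_j-e_j}}\prod_{i=1}^c|Gr_{e_i}(M_i)|.$$
The preprojective and preinjective factors are given by Theorem 4.1 {\rm b)} and {\rm c)}. The regular factor is
$$|Gr_f(R)|=\sum_{[U],\ U\preceq R}K_{f,\,\udim U}\ b(U,R),$$
with $K$ formed for $m=\udim R$. The number of summation indices and of nontrivial Gaussian coefficients is at most a constant depending on $A$ times the number of indecomposable summands of $M$.
\end{theorem}
\begin{proof}
By Lemma 1.1 and its dual, $\Ext^1(M_i,M_j)=0$ for $i<j$. So the first formula follows from Lemma 5.1. The second follows from Lemma 3.1 a), Theorem 3.4 and Lemma 5.2. A module $U\preceq R$ is specified by one regular length for each indecomposable summand of $R$, and $b(U,R)$ has at most that many nontrivial Gaussian factors.
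\end{proof}

\begin{remark}
In Dynkin type $E_\cP$ is already a finite product, and Proposition 3.2 is all that is needed. For a wild acyclic quiver every projective variety over an algebraically closed field is a quiver Grassmannian (Ringel \cite{Rin2}), for instance an elliptic curve, so the cardinalities are not even polynomial in $q$. Thus Theorem 5.3 completes the range of acyclic quivers for which such formulas can hold for all modules.

Unlike the products in \cite{Sz}, our formulas are in general not free of cancellation, since signs and Gaussian coefficients with negative upper entry occur. We do not know whether formulas of bounded length without cancellation exist in types $\tilde D$ and $\tilde E$.
\end{remark}

\end{document}
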